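# Exact Phase-Space Blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

**Modular phase-space generators like MadNIS-Lite learn small mappings and share them between channels. We share vertex factors instead, and compute the mappings from them. In coordinates where every tree-level channel is convex, this samples the summed propagator structures of all diagrams exactly, including parton densities, at a cost polynomial in the multiplicity. For general matrix elements, maximizing the unweighting efficiency becomes a convex problem, with a finite-sample bound on overweights. For an explicit ladder diagram, the gain over MadNIS-Lite with VEGAS is exponential in the multiplicity. All results are analytic.**

**Contents:** 1 Introduction · 2 Multi-channel basics · 3 Convex phase space · 4 Exact and learnable blocks · 5 Outlook · A Regularity of the standard rules · B Analytic ladder bound

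## 1 Introduction

The HL-LHC needs large samples of unweighted events with many particles in the final state, and the cost of each event rises steeply with the multiplicity. Event generators address this with diagram-based channels [1,2], recursive phase-space decompositions [3–6], and VEGAS grids [7]. Neural importance sampling adds large gains [8–11]. The production version of MadNIS, built on MadSpace [12], reports speed-ups of up to a factor of 250 [13].

These gains are measured process by process. MadNIS trains one flow per channel with a non-convex loss, and merges or drops channels to contain their number. Recursive generators include all channels at exponential cost [5], and exponential scaling is also observed for leading-color generation [14]. None of these methods bounds the unweighting efficiency at large multiplicity, even if the integrand is just the product of propagators for which a channel was designed.

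MadNIS-Lite, by Heimel, Mattelaer, Plehn and Winterhalder [15], uses one small set of learnable blocks for all channels and multiplicities. Combined with VEGAS, it gains up to a factor of two. We ask how far such a modular generator can go, and find that it can be made exact.

After fixing the notation in Sec. 2, we construct convex coordinates for every tree-level channel in Sec. 3. In Sec. 4 we derive three results.

1. Any sum over diagrams of regular vertex and propagator factors can be sampled with unit weights in polynomial time.
2. For an arbitrary matrix element, the best such generator in a log-linear family can be trained to global optimality.
3. There is a diagram for which our efficiency is arbitrarily close to one, while that of MadNIS-Lite with VEGAS decays exponentially, however large its flows and grids are.

We use several established ideas. Recursions for *t*-channel integrals go back to Byckling and Kajantie [3] and were used for sampling in Ref. [4]. Sampling a tree from its partial sums is standard [16], and Dyer combined rounded tables with rejection [17]. Normalizing learned local factors globally is the idea behind conditional random fields [18]. For loop integrals, Borinsky samples a tropical approximation to the sum over graphs in polynomial time [19]. To our knowledge, the coordinates of Sec. 3 and the resulting guarantees for collider phase space are new.

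## 2 Multi-channel basics

We consider two massless partons with momentum fractions $x_{1,2}$, at collider energy $\sqrt S$, producing $n\ge2$ particles. Fixed channel weights with $\sum_i\alpha_i=1$ split the integrand $f$ as

$$
\sigma=\int \mathrm dx_1\,\mathrm dx_2\,\mathrm d\Phi_n\; f=\sum_i\int \mathrm dy\; f_i(y)\;. \tag{1}
$$

Here $y\in\mathbb R^{3n-2}$ are the coordinates of channel $i$, and $f_i$ is $\alpha_i f$ times their Jacobian. Factors of $2\pi$ are part of $f$. A standard choice is [2]

$$
\alpha_i=\frac{P_i}{\sum_jP_j}\qquad\text{with}\qquad P_i=\prod_{\text{lines }\ell}\frac1{(q_\ell^2-m_\ell^2)^2+m_\ell^2\Gamma_\ell^2}\;. \tag{2}
$$

A generator draws the pair $(i,y)$ from a normalized density $g_i(y)$. Its weight and unweighting efficiency are

$$
w=\frac{f_i(y)}{g_i(y)}\qquad\text{and}\qquad \epsilon=\frac{\sigma}{w_\text{max}}\;, \tag{3}
$$

where $w_\text{max}$ is the essential supremum unless stated otherwise.

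#### MadNIS-Lite

The generator of Ref. [15] first draws $x_{1,2}$ and all time-like invariants. It then builds the momenta from $2\to2$ scatterings and $1\to2$ decays. Each block passes its random numbers through a small spline flow, conditioned on time-like invariants. The flows are shared between all blocks of one kind. They see neither the particle content still to be generated nor the virtuality of an incoming space-like line. We will find that the exact blocks depend on both.

## 3 Convex phase space

A channel is a cubic tree diagram with $n$ vertices. The path between its incoming legs has $r$ vertices and $r-1$ space-like lines. Vertex $j$ on this path emits a cluster of mass $M_j$, which is either a final-state particle or the root of a decay tree. We order the two daughters in each decay, so a diagram with $q$ decays is split evenly into $2^q$ channels.

### 3.1 Parameterized channels

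#### Decays

A time-like internal line of mass $M$, with daughter masses $M'$ and $M''$, contributes

$$
\frac{\beta}{8}\,\mathrm dM^2\,\mathrm d\cos\vartheta\,\mathrm d\phi
\qquad\text{with}\qquad
\beta=\frac{\sqrt{\lambda(M^2,M'^2,M''^2)}}{M^2}\;,\qquad M\ge M'+M''\;, \tag{4}
$$

where $\lambda$ is the Källén function.

#### The *t*-channel chain

We use $k^\pm=k^0\pm k^3$, so the only non-zero incoming components are $p_1^+=x_1\sqrt S$ and $p_2^-=x_2\sqrt S$. Let $Q_j$ be the total momentum of the first $j$ clusters and $s_j=Q_j^2$. We define

$$
a_j=Q_j^-\;,\qquad b_j=p_1^+-\frac{s_j}{a_j}
\qquad\Rightarrow\qquad
t_j=(p_1-Q_j)^2=-a_jb_j\;. \tag{5}
$$

At the two ends of the chain,

$$
x_1\sqrt S=b_0\equiv b_1+\frac{M_1^2}{a_1}\;,\qquad x_2\sqrt S=a_r\;,\qquad b_r=0\;. \tag{6}
$$

Consider the splitting of $Q_j$ into $Q_{j-1}$ and cluster $j$. Let $\xi=a_{j-1}/a_j$ and $k_\perp=Q_{j-1,\perp}-\xi Q_{j,\perp}$, with azimuth $\phi_j$. The mass shell of $Q_{j-1}$ has the measure $\mathrm d\xi\,\mathrm dk_\perp^2\,\mathrm d\phi_j/(4\xi)$, and

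$$
(Q_j-Q_{j-1})^2=(1-\xi)\Big(s_j-\frac{s_{j-1}}\xi\Big)-\frac{k_\perp^2}{\xi}
=(a_j-a_{j-1})(b_{j-1}-b_j)-\frac{k_\perp^2}{\xi}\;. \tag{7}
$$

The delta function setting this to $M_j^2$ fixes $k_\perp^2$ and leaves $\mathrm d\Phi_2=\mathrm da_{j-1}\,\mathrm d\phi_j/(4a_j)$. A solution exists if and only if

$$
a_{j-1}<a_j\qquad\text{and}\qquad (a_j-a_{j-1})(b_{j-1}-b_j)\ge M_j^2\qquad (j=2,\dots,r)\;. \tag{8}
$$

The $r$-body phase space is the product of these $r-1$ two-body measures and $\mathrm ds_2\cdots\mathrm ds_{r-1}$. At fixed $a_j$ and masses, the change from $(b_0,s_2,\dots,s_{r-1})$ to $(b_1,\dots,b_{r-1})$ is triangular, with Jacobian $a_2\cdots a_{r-1}$. This cancels all factors $1/a_j$ except the last. Using $\mathrm dx_1\mathrm dx_2=\mathrm db_0\,\mathrm da_r/S$, we find

$$
\mathrm dx_1\,\mathrm dx_2\,\mathrm d\Phi_r=\frac1S\,\frac{\mathrm da_r}{a_r}\;\prod_{j=1}^{r-1}\mathrm da_j\,\mathrm db_j\;\prod_{j=2}^r\frac{\mathrm d\phi_j}4\;. \tag{9}
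$$

This also holds for $r=1$, where $\mathrm d\Phi_1=\delta(\hat s-M_1^2)$. The momenta are reconstructed from $Q_r=p_1+p_2$ by solving Eq. (7) for $j=r,\dots,2$.

By Eq. (6), the parton densities and the flux factor $1/(2b_0a_r)$ attach to the two end vertices. No other vertex needs to know $\hat s$.

#### Convexity

As coordinates $y$ we take the angles and the logarithms of the internal masses, of $a_1,\dots,a_r$, and of $b_1,\dots,b_{r-1}$. The constraints are $a_{j-1}<a_j$ and

$$
\frac{M'+M''}{M}\le1\;,\qquad
\frac{b_j}{b_{j-1}}+\frac{M_j^2}{a_jb_{j-1}\,(1-a_{j-1}/a_j)}\le1\;,\qquad
b_1+\frac{M_1^2}{a_1}\le\sqrt S\;,\qquad a_r\le\sqrt S\;. \tag{10}
$$

Monomials are exponentials of linear functions of $y$, and $-\ln(1-e^u)$ is convex for $u<0$. Every term in Eq. (10) is therefore convex. The physical region of each channel is a convex set, and each constraint involves a single vertex.

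We require $M\ge\Lambda$ and $|t_j|\ge\Lambda^2$ for the internal lines of each channel. In an application, $\Lambda$ is chosen small enough to be implied by the generation cuts. These cuts are linear in $y$. They confine all $M$, $a_j$ and $b_j$ to $[\Lambda^2/\sqrt S,\sqrt S]$, so every coordinate lies in an interval of length at most

$$
Y=\max\left(\ln\frac S{\Lambda^2}\,,\;2\pi\right)\;. \tag{11}
$$

#### Massless ladder

As a check, take $r=n$ massless particles at fixed $\hat s$, without cuts. Equation (8) then only orders the $a_j$ and, separately, the $b_j$. For $\nu<1$ we obtain

$$
\int\mathrm d\Phi_n\prod_{j=1}^{n-1}|t_j|^{-\nu}
=\Big(\frac\pi2\Big)^{n-1}\frac{\hat s^{\,(n-1)(1-\nu)-1}}{(1-\nu)^{2n-3}\,(n-1)!\,(n-2)!}\;. \tag{12}
$$

For $\nu=0$ this is the RAMBO volume [20]. For every $\nu<1$, unit-weight events follow by taking $(a_j/a_n)^{1-\nu}$ and $(b_j/b_1)^{1-\nu}$ from two sorted lists of uniform random numbers.

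### 3.2 Local rules

Let $y_v$ collect the angles of vertex $v$ and the coordinates of its lines. There are at most six of them. A *rule* $\psi_v(y_v)\ge0$ is a function specified by the kind of vertex, the species of its legs, and which legs are external. It vanishes outside a convex set $\Omega_v$, which includes the constraints and coordinate ranges above. A set of rules defines

$$
F_i(y)=\prod_{v\in i}\psi_v(y_v)\qquad\text{and}\qquad Z=\sum_i\int\mathrm dy\,F_i(y)>0\;. \tag{13}
$$

We call an integrand *local* if $f_i=F_i$ for some set of rules. We need two properties.

**(R1)** There is a constant $C$ such that, for all $y,y'\in\Omega_v$ and $0\le\eta\le1/2$,

$$
\psi_v\big((1-\eta)y+\eta y'\big)\ge e^{-C\eta}\,\psi_v(y)\;. \tag{14}
$$

**(R2)** For every channel, the set of $y$ with all $y_v\in\Omega_v$ contains a cube of half-width $\rho$.

Condition (R1) is one-sided, so rules may vanish at thresholds and at $x\to1$. It does not require log-concavity, so resonances are allowed.

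The main example is $\sum_iP_i$ from Eq. (2), times flux and parton densities at a fixed scale. Massive time-like lines are taken to have non-zero widths. In Appendix A we show that these standard rules satisfy both conditions with

$$
C=O\Big(Y\big(1+\max m/\Gamma\big)\Big)\qquad\text{and}\qquad\rho=\frac{\ln2}{4n}\;, \tag{15}
$$

provided $\sqrt S\ge2n\,m_0$. Here $m_0$ is the largest of $\Lambda$ and the final-state masses.

## 4 Exact and learnable blocks

### 4.1 Exact mappings

#### Recursion

Let the vector $\mathbf m$ count the final-state particles of each species in a sub-diagram. We denote by $W_{X,\mathbf m}(M)$ the integrated product of rules, summed over all decay trees of a line of species $X$. Likewise, $V_{X,\mathbf m}(a,b)$ sums all chains from the first beam to a space-like line of species $X$. Removing the vertex next to that line gives

$$
\begin{aligned}
W_{X,\mathbf m}(M)&=\sum_{X',X'',\mathbf m'}\binom{\mathbf m}{\mathbf m'}\int\psi\;W_{X',\mathbf m'}(M')\;W_{X'',\mathbf m-\mathbf m'}(M'')\\
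V_{X,\mathbf m}(a,b)&=\sum_{X',X'',\mathbf m'}\binom{\mathbf m}{\mathbf m'}\int\psi\;V_{X',\mathbf m'}(a',b')\;W_{X'',\mathbf m-\mathbf m'}(M'')\;.
\end{aligned} \tag{16}
$$

The integrals run over the angles of the vertex and the coordinates of the two primed lines. The binomial coefficient is a product over species.

External lines carry no coordinates and start the recursion. We set $W=1$ for a single outgoing particle of species $X$, $V_{X,\mathbf 0}=1$ for an incoming parton, and all other starting values to zero. The second line with the rules of the last vertex, integrated over $\ln a_r$ and summed over the second parton, gives $Z$.

To generate an event, we start at the last vertex. At each vertex we draw one term of Eq. (16) and its integration variables, with a density equal to the integrand divided by the left-hand side. Every $V$ and $W$ appears once in a numerator and once in a denominator. After we assign the labels of identical particles at random, the joint density is

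$$
g_i(y)=\frac{F_i(y)}{Z}\;. \tag{17}
$$

An exact decay block thus has one continuous condition, $M$, and an exact scattering block has two, $a$ and $b$. The channel is generated together with the momenta.

For $n_X$ final-state particles of species $X$, the number of pairs $(\mathbf m,\mathbf m')$ is at most

$$
N_\text{split}=\prod_X\frac{(n_X+1)(n_X+2)}2\;. \tag{18}
$$

For a single species this is $O(n^2)$, while the recursion covers $(2n-1)!!$ diagrams.

#### Implementation

The integrals in Eq. (16) are not known in closed form, and interpolating them would spoil the unit weights. Instead, we divide each coordinate range into $n_b$ equal bins and replace each rule by its supremum $\hat\psi_v$ on each cell. This defines $\hat F_i\ge F_i$ and $\hat Z\ge Z$.

For these rules $V$ and $W$ are constant on cells, so Eq. (16) becomes a finite sum. We store its cumulative sums, which takes $O(N_\text{split}\,n_b^6)$ operations and memory for a fixed set of species.

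A trial performs one binary search per vertex and draws $y$ uniformly in the selected cell. We accept it with probability $F_i(y)/\hat F_i(y)$, and otherwise start again. Accepted events follow Eq. (17) exactly, for any $n_b$. The binning only affects the acceptance $Z/\hat Z$.

#### Performance

The acceptance cannot be bounded pointwise, because $\hat F_i/F_i$ is unbounded near thresholds and cuts. We use convexity instead, through a contraction familiar from volume computation [21].

Let $y^*$ be the center of the cube in (R2) for channel $i$, and set $\eta=Y/(n_b\rho)$, assuming $\eta\le1/2$. Take any $y$ in the grid, physical or not, and any $y'_v\in\Omega_v$ in the same cell as $y_v$. Then $\|y_v-y_v'\|_\infty\le\eta\rho$, so

$$
y_v''=y_v^*+\frac{1-\eta}{\eta}\,(y_v-y_v')\in\Omega_v
\qquad\text{and}\qquad
(1-\eta)y_v'+\eta y_v''=(1-\eta)y_v+\eta y_v^*\;. \tag{19}
$$

Condition (R1) now gives

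$$
\psi_v(y_v')\le e^{C\eta}\,\psi_v\big((1-\eta)y_v+\eta y_v^*\big)\;. \tag{20}
$$

The right-hand side does not depend on $y'_v$. We can therefore take the supremum separately at each vertex and multiply,

$$
\hat F_i(y)\le e^{nC\eta}\,F_i\big((1-\eta)y+\eta y^*\big)\;. \tag{21}
$$

Integrating over $y$ produces the Jacobian $(1-\eta)^{-(3n-2)}\le e^{6n\eta}$. Summing over channels, we arrive at

$$
Z\le\hat Z\le e^{n(C+6)\eta}\,Z\;. \tag{22}
$$

**Result 1.** *Assume (R1) and (R2). For $0<\delta\le1$ choose*

$$
n_b=\left\lceil\frac{n\,(C+6)\,Y}{\rho\,\delta}\right\rceil\;. \tag{23}
$$

*After $O(N_\text{split}\,n_b^6)$ operations, $Z$ is known deterministically to within a factor $e^\delta$. Independent events can then be drawn exactly from $F_i/Z$. Each trial costs $O(n\log(N_\text{split}n_b))$ operations and is accepted with probability at least $e^{-\delta}$.*

For a local integrand these are unweighted events, with no overweights. The efficiency is at least $e^{-\delta}$ at every multiplicity, counting all rejections. For the standard rules, $n_b=O(n^2Y^2(1+\max m/\Gamma)/\delta)$.

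We count real arithmetic operations, and so far we have counted each cell supremum as one. These maximizations can be avoided. Pick for each rule the center $y_v^\circ$ of any $\rho$-cube in $\Omega_v$, and let $y_v^c$ be the center of the cell. By Eq. (20), the single evaluation $e^{C\eta}\psi_v((1-\eta)y_v^c+\eta y_v^\circ)$ bounds the rule on the cell. Its argument is within $2\eta Y$ of every point of the cell. Applying Eq. (20) again, with $\eta'=2\eta Y/\rho$, gives $\hat Z\le e^{n(2C+6)\eta'}Z$. Result 1 therefore holds with point evaluations only, if $n_b$ is increased by a factor $4Y/\rho$.

### 4.2 Learnable rules

Full matrix elements are not local, because of interference, spin correlations, and cuts on transverse momenta or angular separations. For the standard rules and Eq. (2), the weight inside the cuts is $w\propto|\mathcal M|^2/\sum_jP_j$. To absorb part of this remainder, we make the rules trainable,

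$$
\psi_{v,\theta}=\psi_v\,e^{\theta\cdot h_v(y_v)}\;,\qquad
F_{i,\theta}=F_i\,e^{\theta\cdot H_i}\;,\qquad H_i=\sum_{v\in i}h_v\;. \tag{24}
$$

The features $h_v\in\mathbb R^d$, for instance splines, are shared like the rules. We assume $\|h_v\|_2\le1$, $\|h_v(y)-h_v(y')\|_2\le L\|y-y'\|_\infty$, and $\|\theta\|_2\le R$. Then (R1) holds with $C+RLY$. Result 1 samples $g_\theta=F_\theta/Z(\theta)$ exactly, and its internal rejections need no matrix-element calls.

The integrand $f_i\ge0$ is now arbitrary, as long as $f_i/F_i$ is bounded. In particular, it need not be differentiable.

#### Loss landscape

The efficiency per matrix-element call obeys

$$
\ln\frac{\sigma}{\epsilon(\theta)}=\ln Z(\theta)+\operatorname*{ess\,sup}_{i,y}\left[\ln\frac{f_i(y)}{F_i(y)}-\theta\cdot H_i(y)\right]\;. \tag{25}
$$

The first term has gradient $\langle H\rangle_{g_\theta}$, and its Hessian is the covariance of $H$. The second is a supremum of affine functions. Both are convex, so every local maximum of the efficiency is global. We denote a maximum by $\theta^*$ and its efficiency by $\epsilon^*$.

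Up to a constant, Eq. (25) is the Rényi divergence of infinite order, whose link to rejection sampling is well known [22]. The analogous convexity of the variance in exponential families was used in Ref. [23].

Given $N$ independent unweighted training events $(i_e,y_e)$, we minimize

$$
\mathcal L(\theta)=\ln\max_{e\le N}w_\theta(i_e,y_e)\;. \tag{26}
$$

This loss is convex for the same reason, and $\mathcal L(\theta^*)\le\ln(\sigma/\epsilon^*)$ almost surely. Let $e$ be the event with the largest weight, and draw $(i,y)$ from $g_\theta$. Because the sampling is exact,

$$
G=H_i(y)-H_{i_e}(y_e) \tag{27}
$$

is an unbiased subgradient, with $\|G\|_2\le2n$.

We start at $\theta_1=0$, take steps $-\gamma G$, and project onto $\|\theta\|_2\le R$. Following the standard argument [24],

$$
\mathbb E\|\theta_{l+1}-\theta^*\|^2\le\mathbb E\|\theta_l-\theta^*\|^2-2\gamma\,\mathbb E\big[\mathcal L(\theta_l)-\mathcal L(\theta^*)\big]+4n^2\gamma^2\;. \tag{28}
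$$

We sum over $T$ steps and set $\gamma=R/(2n\sqrt T)$. By convexity, the average iterate $\bar\theta$ satisfies $\mathbb E\,\mathcal L(\bar\theta)\le\mathcal L(\theta^*)+2nR/\sqrt T$.

#### Overweights

We unweight with the threshold $\bar w=e^{\mathcal L(\bar\theta)}$. The region $w_{\bar\theta}>\bar w$ contains no training event. It is a half-space in the $d+1$ variables $(\ln(f_i/F_i),H_i)$, and these half-spaces have VC dimension $d+2$.

The sampling theorem of Ref. [25] states the following for such a class. If

$$
N\ge\max\left(\frac4\omega\log_2\frac2\zeta\;,\;\frac{8(d+2)}\omega\log_2\frac{13}\omega\right)\;, \tag{29}
$$

then, with probability at least $1-\zeta$, every member that contains no sample point has probability at most $\omega$.

**Result 2.** *For any integrand with bounded $f_i/F_i$, $T$ training steps give*

$$
\mathbb E\,\ln\frac{\sigma}{\bar w}\;\ge\;\ln\epsilon^*-\frac{2nR}{\sqrt T}\;. \tag{30}
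$$

*If $N$ satisfies Eq. (29), then with probability at least $1-\zeta$ the overweight events carry at most a fraction $\omega$ of the cross section.*

Each step rebuilds the tables and scans the training events, so its cost is polynomial. At fixed $d$, the required number of training events depends neither on the multiplicity nor on the number of channels.

#### Explainability

The learned factor $e^{\theta\cdot h_v}$ is a form factor for one type of vertex. It is defined up to moving a function of a line's coordinates between the two ends of that line.

Suppose that one $\theta$ reproduces every rule of a local integrand to within $e^{\pm\delta}$. Then $f_i/F_{i,\theta}$ lies within $e^{\pm n\delta}$, and $\epsilon\ge e^{-2n\delta}$ for every process built from these vertices. Moving to a higher multiplicity only requires extending the recursion of Eq. (16).

### 4.3 Comparison with MadNIS-Lite

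Finally, we show that larger flows or grids cannot give MadNIS-Lite the same guarantee. Consider a single ladder diagram of massless scalars with $n=2k+1$ outgoing particles, and write $\tau_j=|t_j|$. Every second vertex is a derivative coupling $\varphi(\partial\chi)^2$ to the exchanged field $\chi$, with an amplitude proportional to $\tau_{j-1}+\tau_j$. In units $\Lambda=1$,

$$
f\propto\frac1{\hat s}\prod_{l=1}^k\mu(\tau_{2l-1},\tau_{2l})
\qquad\text{with}\qquad
\mu(\tau,\tau')\propto\frac{(\tau+\tau')^2}{\tau^2\,\tau'^2}\;,\qquad 1\le\tau,\tau'\le c=10^4\;. \tag{31}
$$

We normalize $\mu$ to one. The parton densities are constant on $1/2\le x_{1,2}\le1$ and zero otherwise, and we work in the high-energy regime $\ln S=101n^2$.

This integrand is local, with $C=O(Y)$ and $\rho=1/3$, as shown in Appendix B. Result 1 applies with $n_b=O(n^5/\delta)$.

We compare with any single-channel generator that removes particles from the two ends of the ladder in a fixed order and has the following structure.

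1. It first draws $x_{1,2}$ and the time-like invariants, collectively $\mathbf s$, from an arbitrary joint density.
2. It computes each $\tau_j$ from $\mathbf s$, a random number $z_j$, and the two kinematic limits of $\tau_j$. The result is non-decreasing in both limits.
3. Given $\mathbf s$, the $z_j$ are independent, with arbitrary distributions.

The power-law mapping is a weighted power mean of the shifted limits. It satisfies the second condition for any exponent and regulator mass, also if the cuts are included in the limits. The flows of Ref. [15] and VEGAS preserve the third condition. This class therefore contains MadNIS-Lite with VEGAS for flows and grids of any size. It also contains the $(\phi,t)$ chain of MadSpace with VEGAS, for all of its integration orders [12].

Given $\mathbf s$, these generators cannot anti-correlate neighboring momentum transfers, whereas Eq. (31) does. In Appendix B we turn this into a bound.

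**Result 3.** *For Eq. (31), every generator in this class has*

$$
\epsilon\le2\left(\frac23\right)^{(n-1)/4}\qquad\text{and}\qquad
\frac{\langle w^2\rangle}{\langle w\rangle^2}\ge\frac12\left(\frac32\right)^{(n-1)/4}\;. \tag{32}
$$

*The first bound holds even if events above $w_\text{max}$ may carry 10% of the cross section. If the ladder is generated from one end, as in Ref. [15], both exponents double. The generator of Sec. 4.1 has $\epsilon\ge e^{-\delta}$ and $\langle w^2\rangle/\langle w\rangle^2\le e^\delta$ at polynomial cost.*

## 5 Outlook

MadNIS-Lite showed that a few shared parameters can improve all channels of a process. We have attached these parameters to the vertices of the diagrams and derived the blocks from them. For local integrands, this replaces a measured gain of up to two by a proven efficiency arbitrarily close to one, at any multiplicity and polynomial cost. For general integrands, it replaces a non-convex training by a convex one that targets the unweighting efficiency directly and controls the overweights.

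These results have limits. We have not implemented the generator, and we claim no wall-clock gain over production MadNIS. For $W$+jets or $t\bar t$+jets with realistic cuts, Result 2 guarantees the best efficiency in the chosen family, but does not determine its value. The ladder of Result 3 establishes a scaling at energies far beyond the LHC, and the bound does not apply to a full MadNIS flow. Finally, the worst-case tables of Eq. (23) grow like $n^{12}N_\text{split}$ for the standard rules and are too large to be used as they stand.

This leaves three directions: (i) coarser, adaptive tables, which keep the events exact and only change the acceptance; (ii) rules that also depend on transverse momenta, where our convexity argument no longer applies; and (iii) spin-dependent rules, which would be most useful in gauges with small interference between diagrams [26].

## A Regularity of the standard rules

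#### Condition (R1)

On a convex set of sup-norm diameter at most $Y$, Eq. (14) holds in two basic cases. A non-negative concave function satisfies it with $C=2$, because $1-\eta\ge e^{-2\eta}$. A function whose logarithm is $L$-Lipschitz satisfies it with $C=LY$. Under products the constants add, under positive powers they scale, and for sums the largest one suffices.

We assign each factor of the integrand to an adjacent vertex and check them in turn.

- The Jacobians $a_jb_j$ and $2M^2$ are monomials, and $\ln b_0$ is 3-Lipschitz. This also covers the flux.
- Space-like propagators $1/[(a_jb_j+m^2)^2+m^2\Gamma^2]$ and massless time-like propagators have 4-Lipschitz logarithms.
- For a resonance, with $\Delta=M^2-m^2$, the logarithmic derivative with respect to $\ln M$ has modulus $4M^2|\Delta|/(\Delta^2+m^2\Gamma^2)\le4+2m/\Gamma$.
- With $u=M'/M$ and $u'=M''/M$ we have $\beta^2=(1-u-u')(1+u+u')(1-u+u')(1+u-u')$. Each bracket is a sum of monomials and one of the non-negative concave functions $1$, $1-u$, $1-u'$ and $1-u-u'$.
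- We take parton densities of the usual form $x^A(1-x)^Be^{h(\ln x)}$, with $B\ge0$ and $h$ Lipschitz. By Eq. (6), $\ln x_{1,2}$ are Lipschitz and $1-x_{1,2}$ are concave.

Each vertex carries a bounded number of these factors. This gives $C$ in Eq. (15), with a prefactor that depends only on the parton densities.

#### Condition (R2)

We first construct one physical point. Give each internal time-like line the mass $m_0$ times the number of final-state particles it contains. Let $a_j$ be $m_0$ times the number of particles in the first $j$ clusters, and $b_j=nm_0-a_j$ for $j\ge1$. This satisfies Eqs. (4) and (8) and all cuts, with $a_r,b_0\le nm_0\le\sqrt S/2$.

Let $N_\ell$ be the number of decays in the tree starting at line $\ell$. We put the angles at the centers of their ranges and shift

$$
\ln M_\ell\ \text{ by }\ (2N_\ell-1)\rho\;,\qquad
\ln a_j\ \text{ by }\ (2n+2j-1)\rho\;,\qquad
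\ln b_j\ \text{ by }\ (2n+2(r-j)-1)\rho\;. \tag{33}
$$

Now compare any point in the $\rho$-cube around the shifted point with the original point. The masses are multiplied by factors in $[1,e^{2n\rho}]$, and the factor of a parent is at least that of its daughters. The decay constraints still hold.

The $a_j$ and $b_j$ are multiplied by factors in $[e^{2n\rho},e^{4n\rho}]$, non-decreasing in $j$ for $a_j$ and non-increasing for $b_j$. Both differences in Eq. (8) therefore grow by at least $e^{2n\rho}$, while $M_j^2$ grows by at most $e^{4n\rho}$. The lower cuts still hold, since nothing decreases.

Finally, $a_r$ and $b_0$ grow by at most $e^{4n\rho}$. For $\rho=\ln2/(4n)$ this factor is two, so the whole cube is physical.

## B Analytic ladder bound

#### Locality

All factors in Eq. (31) have Lipschitz logarithms, and all cuts are linear in $y$. Hence $C=O(Y)$. For (R2), choose $a_n=b_1=\sqrt{S/2}$, the $a_j$ in geometric progression, and $a_jb_j=100$ for $j<n$. The cube of half-width $1/3$ around this point respects the orderings and all cuts.

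#### Kinematic limits

Let $s_m$ now be the squared mass of the $m$ particles not yet generated, with $s_n=\hat s$ and $s_1=0$. The two lines entering this system have virtualities $-\tau_A$ and $-\tau_B$, which vanish for the beams. If we remove the particle next to line $B$, two-body kinematics limits the new momentum transfer to

$$
\tau_\pm=\tau_B+\frac12\Big(1-\frac{s_{m-1}}{s_m}\Big)\Big(s_m+\tau_A-\tau_B\pm\sqrt{\lambda_m}\Big)\;,\qquad
\lambda_m=(s_m+\tau_A+\tau_B)^2-4\tau_A\tau_B\;. \tag{34}
$$

The corresponding measure is $\mathrm d\tau\,\mathrm d\phi/(4\sqrt{\lambda_m})$.

Writing $\lambda_m=(s_m+\tau_B-\tau_A)^2+4s_m\tau_A$ shows that $|\partial\sqrt{\lambda_m}/\partial\tau_B|\le1$, and the same holds for $\tau_A$ by symmetry. Both limits are therefore non-decreasing in $\tau_A$ and $\tau_B$. At fixed $\mathbf s$ and fixed later random numbers, raising one momentum transfer cannot lower any later one.

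#### Dominant region

Within these limits, and integrated over azimuths, the normalized target is

$$
p(\mathbf s,\boldsymbol\tau)\propto\frac1{\hat s^2}\,\prod_l\mu(\tau_{2l-1},\tau_{2l})\prod_{m=2}^{n-1}\frac1{\sqrt{\lambda_m}}\;. \tag{35}
$$

Let $\mathcal G$ be the region with $s_2\ge4c^2$ and $s_{m+1}\ge2c\,s_m$ for all $m$. We have $\sqrt{\lambda_m}\ge s_m+\tau_A+\tau_B-4\tau_A\tau_B/s_m$ and $\sqrt{\lambda_m}\ge s_m$. On $\mathcal G$, for $\tau_{A,B}\le c$, this gives

$$
\tau_-\le\tau_B\frac{s_{m-1}}{s_m}+\frac{2\tau_A\tau_B}{s_m}\le1
\qquad\text{and}\qquad \tau_+\ge s_m-s_{m-1}\ge c\;. \tag{36}
$$

All $\boldsymbol\tau\in[1,c]^{2k}$ are thus allowed. Moreover, $s_m\le\sqrt{\lambda_m}\le s_m+2c$ and $\sum_m2c/s_m\le1/c$. The last product in Eq. (35) then lies between $e^{-1/c}$ and one times $\prod_m 1/s_m$. In terms of the marginal $p(\mathbf s)$,

$$
p(\mathbf s,\boldsymbol\tau)\le e^{1/c}\,p(\mathbf s)\prod_l\mu(\tau_{2l-1},\tau_{2l})\qquad\text{on }\mathcal G\;. \tag{37}
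$$

Next we bound $p(\mathcal G)$ at fixed $x_{1,2}$. The integral of $\prod_m\mathrm ds_m/s_m$ over $\mathcal G$ is $(\ln\hat s-n\ln2c)^{n-2}/(n-2)!$.

For $m<n$, at least one of $\tau_{A,B}$ is at least one, so $\lambda_m\ge s_m^2+2s_m$ on the whole support. The $s_m$ are ordered, and $\int_0^{\hat s}\mathrm ds/\sqrt{s^2+2s}\le\ln\hat s+2$. The full integral is therefore at most $(\ln\hat s+2)^{n-2}/(n-2)!$. With $\ln2c<10$ and $\ln\hat s\ge100n^2$, Bernoulli's inequality gives

$$
p(\mathcal G)\ge e^{-1/c}\left(1-\frac{(n-2)(10n+2)}{100n^2}\right)\ge0.89\;. \tag{38}
$$

#### One pair

We measure the agreement of two densities by their overlap $\int\sqrt{pg}$. By the Cauchy–Schwarz inequality it is at most one, and it cannot decrease when variables are binned or integrated out.

Label each member of a pair by 0 if it is below $\sqrt c$, and by 1 otherwise. Integrating $\mu\propto\tau^{-2}+\tau'^{-2}+2/(\tau\tau')$ gives

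$$
p_{00}=p_{11}=\frac{(\sqrt c-1)^2/\sqrt c+\tfrac14\ln^2c}{(c-1)^2/c+\ln^2c}<0.012\;,\qquad
p_{01}=p_{10}=\frac12-p_{00}\;. \tag{39}
$$

For the generator, we condition on $\mathbf s$ and on all momentum transfers drawn before the first member of the pair. By the monotonicity above and the independence of the $z_j$, the probability that the second member exceeds $\sqrt c$ is non-decreasing in the first. Hence $g_{00}g_{11}\ge g_{01}g_{10}$, and

$$
\big(\sqrt{g_{01}}+\sqrt{g_{10}}\big)^2\le g_{01}+g_{10}+2\sqrt{g_{00}g_{11}}\le1\;. \tag{40}
$$

The sum of all four square roots is at most two. The binned overlap is therefore at most

$$
2\sqrt{p_{00}}+\big(\sqrt{p_{01}}-\sqrt{p_{00}}\big)=\Big(\tfrac12+2\sqrt{p_{00}\,p_{01}}\Big)^{1/2}<\sqrt{0.66}\;. \tag{41}
$$

#### All pairs

The last momentum transfer can be attributed to either end of the ladder, and we choose the end of its partner. Every pair is then generated from one end. One of the ends generates $k'\ge k/2$ pairs, with $k'=k$ for a one-sided order.

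For these $k'$ pairs, the stretches of the generation sequence from the first to the second member do not overlap. We factorize $\prod_l\mu$ and $g(\boldsymbol\tau|\mathbf s)$ into conditional densities for these stretches and for the remaining steps, and integrate from the last to the first. Under $\prod_l\mu$, each pair is independent of everything drawn before its stretch. Each stretch therefore contributes at most $\sqrt{0.66}$, and every other step at most one. Using Eq. (37) and integrating over $\mathbf s$,

$$
B\equiv\int_{\mathcal G}\sqrt{pg}\;\le\;e^{1/(2c)}\,0.66^{\,k'/2}\le\left(\frac23\right)^{k'/2}\;. \tag{42}
$$

The same bound holds with the azimuths restored.

Suppose now that $p/g\le1/\epsilon$ on a region $\mathcal A$ carrying at least 90% of the cross section. Then

$$
0.79\le\int_{\mathcal A\cap\mathcal G}p\le\frac{B}{\sqrt\epsilon}
\qquad\Rightarrow\qquad \epsilon\le2\left(\frac23\right)^{k'}\;. \tag{43}
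$$

For the variance, Hölder's inequality gives $p(\mathcal G)\le(\int p^2/g)^{1/3}B^{2/3}$, so

$$
\frac{\langle w^2\rangle}{\langle w\rangle^2}=\int\frac{p^2}{g}\ge0.89^3\left(\frac32\right)^{k'}\ge\frac12\left(\frac32\right)^{k'}\;. \tag{44}
$$

With $k'\ge(n-1)/4$, this proves Eq. (32). For our generator, the trial weights obey $w\le\hat Z\le e^\delta\sigma$, which gives the last statement of Result 3.
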